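\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\HH{{\bf H}}
\def\CP{{\bf CP}}
\def\W{{\cal W}}
\def\D{{\cal D}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{The Willmore numbers of surfaces of higher genera\\
and solitons on hyperelliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf \S 1. Introduction}
\end{center}

This article is concerned with the least value of the Willmore functional
compatible with a given dimension of the kernel of the Dirac operator
\begin{equation}
\D=\begin{pmatrix}0&\partial\\-\bar\partial&0\end{pmatrix}
+\begin{pmatrix}U&0\\0&U\end{pmatrix}
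\label{1}
\end{equation}
acting on a spinor bundle over a closed Riemann surface $\Sigma$ of genus $g$.
The potential $U$ is smooth and real, and
$$
\W=4\int_\Sigma |U|^2\,dx\,dy .
$$
When a zero-eigenfunction of $\D$ defines a closed surface in $\R^3$ via the
Weierstrass representation, $\W$ is the integral of its squared mean curvature.
The kernel of $\D$ is a vector space over the quaternions $\HH$. We denote by
$\W_g(N)$ the infimum of $\W$ over all conformal structures, spin structures,
and potentials with $\dim_\HH\Ker\D\ge N$. Extending the terminology of
\cite{T1}, we call these infima the Willmore numbers.

Taimanov proved the sharp estimate $\W\ge4\pi N^2$ for spheres with
one-dimensional potentials and conjectured it for all spheres
(\cite{T1}, Theorem 7 and Conjecture 1). Ferus, Leschke, Pedit, and Pinkall
\cite{FLPP} derived the conjecture from their quaternionic Pl\"ucker formula.
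For $g\ge1$ the same formula gave them
\begin{equation}
\W\ \ge\ 4\pi\max_{k\in\Z}\,k(N-gk)\ \ge\ \frac{\pi}{g}\,(N^2-g^2)
\label{2}
\end{equation}
(see also \cite{T2}). To our knowledge (\ref{2}) has not been improved since.

Put
\begin{equation}
B_g(N)=\max_{k\in\Z}\,k\bigl(2N-(g+1)k\bigr)
=\frac{N^2-\mbox{dist}\bigl(N,(g+1)\Z\bigr)^2}{g+1}.
\label{3}
\end{equation}
We prove that
\begin{equation}
\W_g(N)=4\pi B_g(N)\qquad\mbox{for every even $g$ and every $N$.}
\label{4}
\end{equation}
For odd $g\ge3$ the same equality holds whenever the maximum in (\ref{3}) is
attained at an even $k$, and otherwise
$4\pi(B_g(N)-1)\le\W_g(N)\le4\pi B_g(N)$. For tori we obtain
$2\pi N(N-1)\le\W_1(N)\le2\pi N^2$. Thus in every genus
$$
\W_g(N)\sim\frac{4\pi N^2}{g+1}\qquad\mbox{as } N\to\infty .
$$
The lower bounds are strictly stronger than (\ref{2}) whenever the latter is
nontrivial, except for $g=1$, $N=2$. Some restriction on $g$ in (\ref{4}) is
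necessary, since the Clifford torus violates this equality. In the remaining
cases of odd genus we do not find the exact values, apart from a remark on
$\W_1(2)$ in \S 5.

In \S 2 we recall the Pl\"ucker inequality, which estimates $\W$ by the number
of Weierstrass points of any $k$-dimensional subspace of the kernel. The
estimate (\ref{2}) comes from prescribing $k(N-k)$ such points, counted with
multiplicities, at fixed positions. If the points are allowed to move, each of
them imposes two real conditions instead of four, and one may expect twice as
many.

In \S 3 we compute the characteristic number which counts subspaces with
$2k(N-k)$ Weierstrass points (Theorem 1), show when it does not vanish, and
deduce the lower bounds (Theorem 2).

In \S 4 we prove the upper bound $\W_g(N)\le4\pi B_g(N)$ by concentrating the
reflectionless potentials of \cite{T1} at the branch points of a hyperelliptic
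surface (Theorem 3).

In \S 5 we discuss tori and open problems. Since we need the Pl\"ucker formula
in a local form, its proof is included in the Appendix.

\begin{center}
{\bf \S 2. Weierstrass points}
\end{center}

{\bf 2.1. The quaternionic form of the Dirac equation.}

We write a spinor as $\psi=\psi_1-\bar\psi_2 j$. Then $\D=j\bar\partial+U$,
where the imaginary unit in $\partial$ and $\bar\partial$ acts from the left,
and $\D\psi=0$ becomes
\begin{equation}
\bar\partial\psi=Uj\psi .
\label{5}
\end{equation}
The solutions form a right vector space over $\HH$. In \S\S 2--3 we allow
$\psi$ to be a section of $L\otimes_\C\HH$, where $L$ is any holomorphic line
bundle of degree $d$, and $U$ to be any smooth section of
$\bar K L\bar L^{-1}$, where $K$ is the canonical bundle. These are the
quaternionic holomorphic line bundles of \cite{FLPP}. For the operator
(\ref{1}) we have $L^2=K$ and $d=g-1$.

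By Carleman's unique continuation theorem a nonzero solution has finite order
$n$ at each point. The leading term of its Taylor series is annihilated by
$\bar\partial$, so it equals $z^nc$ with $c\in\HH$. Hence in the span $V$ of
independent solutions $\Psi=(\psi^1,\dots,\psi^k)$ exactly $k$ orders
$n_1<\dots<n_k$ occur at a point $p$. Put
$$
\ord_p\Psi=\ord_pV=\sum_{b=1}^k(n_b-b+1),\qquad \ord V=\sum_p\ord_pV .
$$
The points with $\ord_pV>0$ are the Weierstrass points of $V$. For a dependent
$k$-tuple we put $\ord_p\Psi=\infty$.

\medskip
{\bf 2.2. The Pl\"ucker inequality.}

Let $\Gamma\ge0$ be the determinant of the quaternionic Wronski matrix
$(\partial^{a-1}\psi^b)$, regarded as a complex $2k\times2k$ matrix.

\medskip
{\bf Lemma A.} (\cite{FLPP}, see the Appendix)
{\sl For independent solutions the zeros of $\Gamma$ are isolated, and
$\pi^{-1}(\partial\bar\partial\log\Gamma+|U|^2)\,dx\,dy$ is a nonnegative
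measure whose atom at $p$ equals $\ord_p\Psi$. If $V$ consists of global
solutions and $d=g-1$, then}
\begin{equation}
\frac{\W}{4\pi}\ \ge\ \ord V-(g-1)k^2 .
\label{6}
\end{equation}

\begin{lemma}
Let $\Psi_\nu$ be $k$-tuples of solutions with potentials $U_\nu$, and let
$\Psi_\nu\to\Psi$ and $U_\nu\to U$ smoothly near $z=0$. Then for some
$\delta>0$ and all large $\nu$ we have
$\sum_{|p|<\delta}\ord_p\Psi_\nu\le\ord_0\Psi$.
\end{lemma}

Indeed, we may assume that $\Psi$ is independent. Take $\delta$ such that
$\Gamma>0$ on $|z|=\delta$ and the measure from Lemma A gives the disc
$|z|<\delta$ a mass less than $\ord_0\Psi+1$. By Green's formula this mass is
expressed through $\int|U|^2$ and the boundary flux of $\log\Gamma$. So the same
strict inequality holds for $\Psi_\nu$ with large $\nu$.

\medskip
{\bf 2.3. The bundles of jets.}

Fix $k\ge1$. For $P=(p_1,\dots,p_r)\in\Sigma^r$ let $m_p$ be the number of
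indices $i$ with $p_i=p$. Let ${\cal F}_P$ be the direct sum, over the distinct
points $p$ of $P$, of the spaces of germs of solutions at $p$ modulo the germs
of order at least $(k+1)m_p$.

\begin{lemma}
For the potentials $tU$, $t\in\R$, the spaces ${\cal F}_P$ form a continuous
quaternionic vector bundle of rank $(k+1)r$ over $\Sigma^r\times\R$. Continuous
families of local solutions define continuous sections, and there are local
frames of this form. Over each set on which the coincidences among the $p_i$
are fixed, the filtrations by order consist of subbundles.
\end{lemma}

Proof of Lemma 2.

We use the Cauchy integral formula for (\ref{5}) (compare \cite{OS}). It is
enough to work in a small disc $D$ with centre $z=0$ and with bounded $t$. Let
$T:L^4(D)\to W^{1,4}(D)\subset C(\bar D)$ be the Cauchy--Green right inverse of
$\bar\partial$, and let $C=1-T\bar\partial$ be the Cauchy integral over
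$\partial D$. For a monic polynomial $Q$ with roots in the half disc put
$$
T_Qf=T\bigl(tU\,(\bar Q/Q)\,jf\bigr).
$$
If $D$ is small, then $T_Q$ has norm less than $1/2$ on $C(\bar D)$ for all $Q$.
Since $\bar Q/Q$ is continuous in $Q$ as an element of $L^4$, the operator
$$
\Pi_Qf=Q\,(1-T_Q)^{-1}C(Q^{-1}f)
$$
on $W^{1,4}(D)$ is norm continuous in $(t,Q)$. Here $C$ uses only the boundary
values of $Q^{-1}f$.

A function $\psi$ is a solution with $Q^{-1}\psi$ bounded if and only if
$h=Q^{-1}\psi$ satisfies $h=Ch+T_Qh$. Therefore $\Pi_Q$ is a projection onto the
space $X_Q$ of solutions vanishing on the divisor of $Q$, and the quotients
$X_1/X_Q$ form a vector bundle. The solution $z^l(1-T_{z^l})^{-1}1$ has order
exactly $l$ at $0$. So the rank of this bundle is $n$ at $Q=z^n$, and hence at
every $Q$ of degree $n$. The natural injection of $X_1/X_Q$ into the sum of the
jet spaces at the roots of $Q$ is an isomorphism, because this sum has
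dimension at most $n$.

We now take $Q=\prod(z-p_i)^{k+1}$, and its divisors for the filtrations.
Restriction to a smaller disc preserves continuous families of solutions, so
the local trivializations are compatible. The lemma is proved.

\begin{center}
{\bf \S 3. The number of Weierstrass points and the Willmore functional}
\end{center}

{\bf 3.1. A characteristic class.}

All cohomology has real coefficients. Let $G=Sp(k)$. The ring $R=H^*(BG)$
consists of the symmetric polynomials in the second Chern classes
$u_1,\dots,u_k$ of $k$ quaternionic lines. Put $\Delta(u)=\det(u_i^{b-1})$. We
use the fact that quaternionic Grassmannians and flag manifolds have the same
integral cohomology rings as the complex ones, with doubled degrees (see
\cite{PR}, Appendix A, and \cite{FM}).

Consider $k$-tuples of jets at $p$ modulo order $(k+1)m$, $m\ge1$. The
independent tuples with orders ${\bf n}=(n_1<\dots<n_k)$ form a
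$GL(k,\HH)$-bundle $\Omega_{\bf n}$ over a Schubert cell. It is connected and has
real codimension $4|{\bf n}|$, where $|{\bf n}|=\sum(n_b-b+1)$. The dependent
tuples have codimension $4((k+1)m-k+1)>4m$, and any germs representing them have
$\ord_p\ge(k+1)m-k+1>m$. Thus the condition $\ord_p\Psi\ge m$ depends only on
the jets and defines a set of codimension $4m$. Its top strata are the
$\Omega_{\bf n}$ with $|{\bf n}|=m$, and the others have codimension at least
$4m+4$.

The group $G$ acts on $E=\mbox{Hom}(\HH^k,{\cal F})$. Put
$$
Z=\{(P,t,\Psi)\in E:\ \ord_p\Psi\ge m_p\ \mbox{ for all $p$ in $P$}\}.
$$
By Lemmas 1 and 2 this set is closed. Let $Z^\circ$ be its open part on which
the $p_i$ are distinct and $\ord_{p_i}\Psi=1$ for all $i$. This is a locally flat
submanifold of codimension $4r$. Changes of frames which preserve the
filtrations form a connected group, so a coorientation of the stratum with
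$|{\bf n}|=1$, to be fixed in 3.3, coorients $Z^\circ$.

Every fibre of $Z$ has codimension $4r$, and a coincidence $p_i=p_j$ has
codimension 2. Hence $Z\setminus Z^\circ$ is stratified by finitely many locally
flat submanifolds of codimension at least $4r+2$, and the cohomology of $E$ with
supports in it vanishes in degrees less than $4r+2$. It follows that the Thom
class of $Z^\circ$ extends to a unique class
$$
[Z]\in H_G^{4r}(E,E\setminus Z).
$$
Denote by $\zeta_r$ its image in $H_G^*(E)=H^*(\Sigma^r)\otimes R$. By
uniqueness, $[Z]$ restricts to the analogous class for each fixed $t$. Hence
$\zeta_r$ may be computed with $U=0$.

\begin{lemma}
Let $H$ be an $N$-dimensional space of global solutions to (\ref{5}) and let
$\mbox{\rm Gr}$ be the Grassmannian of its $k$-dimensional subspaces. If the
image of $\zeta_r$ in $H^*(\Sigma^r\times\mbox{\rm Gr})$ is not zero, then
$\ord V\ge r$ for some $V\in\mbox{\rm Gr}$.
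\end{lemma}

Indeed, taking jets maps the product of $\Sigma^r$ and the manifold of
orthonormal $k$-frames in $H$ equivariantly into $E$. If the image misses $Z$,
then the pullback of $[Z]$ vanishes. If it meets $Z$, then
$\ord V\ge\sum m_p=r$ for the corresponding $V$.

Take a real $2$-form $\eta$ on $\Sigma$ with $\int\eta=\tau$ and introduce the
series
$$
I(\Sigma,L,\tau)=1+\sum_{r\ge1}\frac{q^r}{r!}
\int_{\Sigma^r}\zeta_r\prod_{i=1}^r\bigl(1+\eta(p_i)\bigr)\ \in R[[q]] .
$$

\begin{theorem}
Let $s_i=\sqrt{1-4q^2u_i}=1-2q^2u_i-\dots$ Then
\begin{equation}
I(\Sigma,L,\tau)=\exp\Bigl(\tau\sum_{i=1}^k\frac{1-s_i}{2q}\Bigr)\,
\prod_{i=1}^k\Bigl(\frac{1+s_i}{2}\Bigr)^{d+1-g}
\prod_{i,j=1}^k\Bigl(\frac{s_i+s_j}{2}\Bigr)^{g-1}.
\label{7}
\end{equation}
\end{theorem}

The theorem follows at once from Lemma 4 and from the case $g=0$, which is
treated in 3.3.

\medskip
{\bf 3.2. Reduction to the sphere.}

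Multiplicativity of series of this kind is a familiar principle for
multisingularities and Hilbert schemes of points \cite{Ka,EGL,Re}. Our cycle is
not complex, and we give a direct proof.

\begin{lemma}
$I(\Sigma,L,\tau)\cdot I(\CP^1,{\cal O},0)^g=I(\CP^1,{\cal O}(d),\tau)$.
\end{lemma}

Proof of Lemma 4.

Let $U=0$. Then ${\cal F}=F\otimes_\C\HH$, where $F$ is the holomorphic bundle
of jets of sections of $L$ along $(k+1)\sum p_i$. In local coordinates $Z$ is
semialgebraic and fibrewise conical. So $Z^\circ$ has locally finite volume,
which grows polynomially along the fibres, and integration over it is a closed
invariant current representing $[Z]$ (see \cite{He}). A Hermitian metric on $F$
and its Chern connection determine the equivariant Thom form $\Theta$ of $E$,
which is Gaussian along the fibres and multiplicative under orthogonal direct
sums \cite{MQ}. We have
$$
\int_{\Sigma^r}\zeta_r\prod\bigl(1+\eta(p_i)\bigr)
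=\int_{Z^\circ}\Theta\,\prod\bigl(1+\eta(p_i)\bigr)=\int_{\Sigma^r}\mu_r ,
$$
where $\mu_r$ is the integrable form of top degree obtained by integration
along the fibres.

We choose the metric as follows. Take a finite cover of $\Sigma$ by coordinate
discs $(O_\alpha,z_\alpha)$ with trivializations of $L$, and functions
$0\le\chi_\alpha\in C_0^\infty(O_\alpha)$ with $\sum\chi_\alpha>0$. Let
$J\subset\{1,\dots,r\}$ be nonempty and $p_i\in O_\alpha$ for $i\in J$. For
$f\in F_P$ denote by $f_{\alpha,J}$ the vector of coefficients of the remainder
of $f$ modulo $\prod_{i\in J}(z_\alpha-z_\alpha(p_i))^{k+1}$. Put
$$
|f|^2=\sum_{\alpha,J}\ |f_{\alpha,J}|^2\prod_{i\in J}\chi_\alpha(p_i).
$$
This is a smooth Hermitian metric.

Suppose that the points of $P$ are divided into two groups and that no
$\mbox{supp}\,\chi_\alpha$ meets both of them. Near such $P$ the bundle $F$ is
the orthogonal sum of the bundles of the two groups, and $Z^\circ$ is a product.
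Therefore $\mu_r$ is the product of the forms of the two groups.

Define the cumulants $\gamma_J$ recursively by requiring that the form $\mu$ of
any set of points be the sum, over all partitions of this set, of the products
of the $\gamma_J$ over the blocks. By induction, $\gamma_J$ vanishes whenever
its points can be divided into two nonempty groups as above. By the exponential
formula,
$$
\log I=\sum_{r\ge1}\frac{q^r}{r!}\int_{\Sigma^r}\gamma_{\{1,\dots,r\}} .
$$
Integrate first over $p_2,\dots,p_r$. We see that the $r$-th term is the
integral over $\Sigma$ of a density whose value at $p_1$ depends only on our
data in the chains of at most $r+1$ discs starting at $p_1$.

Now let $g\ge1$ and take an annulus around a nonseparating curve in $\Sigma$. We
may assume that $L$ is trivialized and $\eta=0$ on it. Embed a second copy of
the annulus into $\CP^1$, equipped with the trivial bundle and the zero form.
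Cut both surfaces along the middle circles and reglue them crosswise. The result
is a surface $\Sigma'$ of genus $g-1$ with a bundle $L'$ of degree $d$ and a
form with integral $\tau$.

For given $r$ take very fine covers whose data coincide near the two middle
circles. They induce a cover of $\Sigma'$, and corresponding points of
$\Sigma\sqcup\CP^1$ and $\Sigma'$ have the same local data. Hence
$$
\log I(\Sigma,L,\tau)+\log I(\CP^1,{\cal O},0)=\log I(\Sigma',L',\tau),
$$
and the lemma follows by induction on $g$.

\medskip
{\bf 3.3. The computation on the sphere.}

Let $\Sigma=\CP^1$, $L={\cal O}(d)$, and $U=0$. A circle rotates the sphere with
tangent weights $\pm\epsilon$ at $0$ and $\infty$. Passing to its double cover,
we let it act on the fibres of $L$ at these points with weights
$\pm d\epsilon/2$. The construction of 3.1 is equivariant with respect to this
action. Let $\xi_r\in R[\epsilon]$ be the restriction of the equivariant class
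$\zeta_r$ to $P=(0,\dots,0)$, and let $\xi_0=1$.

The jets of order $l$ at $0$ have weight $(d/2-l)\epsilon$. So the Euler class
of the space of maps from a quaternionic line with $c_2=u$ to the jets of orders
less than $n$ is
$$
[u]_n=\prod_{l=0}^{n-1}\bigl(u+(l-d/2)^2\epsilon^2\bigr).
$$
The equivariant class of the closure of $\Omega_{\bf n}$ equals
\begin{equation}
\pm\det\bigl([u_i]_{n_b}\bigr)/\Delta(u),
\label{8}
\end{equation}
just as in the complex case \cite{KL}. Indeed, over the manifold of orthogonal
splittings $\HH^k=\ell_1\oplus\dots\oplus\ell_k$ consider the subbundle of those
$\Psi$ which send each $\ell_b$ to jets of order at least $n_b$. It has class
$\prod_b[u_b]_{n_b}$ and maps properly onto the closure of $\Omega_{\bf n}$,
bijectively over $\Omega_{\bf n}$. Integration over the flag manifold is, up to
sign, antisymmetrization followed by division by $\Delta(u)$. For $|{\bf n}|=1$
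and $\epsilon=0$ the class (\ref{8}) is $\pm(u_1+\dots+u_k)$, and we fix the
coorientation so that the sign is plus.

The restriction of $[Z]$ to the fibre over $(0,\dots,0)$ is supported on a set
of codimension $4r$. Hence $\xi_r$ is a linear combination, with constant
coefficients, of the classes (\ref{8}) with $|{\bf n}|=r$. The coefficients are
determined by setting $\epsilon=0$. In this case the restriction of $\zeta_r$
to a point $P$ does not depend on $P$, and for distinct $p_i$ it is
$(u_1+\dots+u_k)^r$. Consequently $\Delta(u)\sum\xi_rt^r/r!$ is obtained from
$$
\Delta(u)\,e^{t(u_1+\dots+u_k)}=\det\bigl(\partial_t^{\,b-1}e^{tu_i}\bigr)
$$
by the linear substitution $\prod u_i^{n_i}\mapsto\prod[u_i]_{n_i}$. That is,
\begin{equation}
Y(q,\epsilon):=\sum_{r\ge0}\frac{(q/\epsilon)^r}{r!}\,\xi_r
=\frac{\det\bigl((\epsilon\partial_q)^{b-1}\phi(u_i)\bigr)}{\Delta(u)},
\qquad
\phi(u)=\sum_{n\ge0}\frac{(q/\epsilon)^n}{n!}\,[u]_n .
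\label{9}
\end{equation}

At a fixed point $P$ with $a$ entries $0$ and $b$ entries $\infty$ the set $Z$
is locally a product. Since $\xi_r$ is even in $\epsilon$, the class $\zeta_r$
restricts there to $\xi_a\xi_b$. Extend the class of $\eta$ equivariantly as
$\tau$ times the class of the point $0$. The localization formula \cite{AB}
gives
\begin{equation}
I(\CP^1,{\cal O}(d),\tau)=
Y\bigl(q(1+\tau\epsilon),\epsilon\bigr)\,Y(q,-\epsilon)\Big|_{\epsilon=0}.
\label{10}
\end{equation}

The series $\phi$ satisfies
$\epsilon\partial_q\phi=\bigl(u+\epsilon^2(q\partial_q-d/2)^2\bigr)\phi$.
So $\rho=\epsilon\phi'/\phi$, where the prime stands for $\partial_q$, solves
the Riccati equation
$$
\rho=u+(q\rho-\epsilon d/2)^2+\epsilon q(q\rho)' .
$$
Solving it in powers of $q$, we see that $\rho\in\R[u,\epsilon][[q]]$. Write
$\rho=\rho_0+\epsilon\rho_1+\dots$ and $s=\sqrt{1-4q^2u}$. Then
$$
\rho_0=\frac{1-s}{2q^2},\qquad (q\rho_0)'=\frac{\rho_0}{s},\qquad
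\rho_1=\frac{q\rho_0}{s}\Bigl(\frac1s-d\Bigr)
=\frac{s'}{2}\Bigl(\frac{d+1}{1+s}-\frac1s\Bigr).
$$
We have $(\epsilon\partial_q)^b\phi=(\rho_0^b+O(\epsilon))\phi$ and
$\rho_0(u_i)-\rho_0(u_j)=2(u_i-u_j)/(s_i+s_j)$. Thus (\ref{9}) takes the form
$$
Y=\Bigl(\prod_{i<j}\frac{2}{s_i+s_j}+O(\epsilon)\Bigr)
\prod_i\exp\int_0^q\Bigl(\frac{\rho_0(u_i)}{\epsilon}+\rho_1(u_i)
+O(\epsilon)\Bigr)dq .
$$
In (\ref{10}) the singular terms cancel and leave the factor
$\exp(\tau q\sum\rho_0(u_i))$. Since
$\exp(2\int_0^q\rho_1\,dq)=s^{-1}((1+s)/2)^{d+1}$, we arrive at (\ref{7}) with
$g=0$. This completes the proof of Theorem 1.

\medskip
{\bf 3.4. The lower bounds.}

The maximum in (\ref{3}) is attained at an integer $k$ nearest to $N/(g+1)$,
that is,
\begin{equation}
(g+1)(2k-1)\le2N\le(g+1)(2k+1).
\label{11}
\end{equation}
If there are two such integers, we take the even one.

\begin{theorem}
Let $\Sigma$ be any closed Riemann surface of genus $g$, let $\deg L=g-1$, and
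let (\ref{5}) have $N$ independent global solutions. In particular, this applies
to any operator (\ref{1}) with $\dim_\HH\Ker\D\ge N$. Then

1) $\W\ge4\pi B_g(N)$ if $g\ne1$ and $gk$ is even;

2) $\W\ge4\pi(B_g(N)-1)$ if $g\ge3$ and $gk$ is odd;

3) $\W\ge2\pi N(N-1)$ if $g=1$.
\end{theorem}

Proof of Theorem 2.

For $g=0$ this is (\ref{6}) with $k=N$, as in \cite{FLPP}. Let $g\ge1$. In case
3) we take $k=[N/2]$. If $k=0$ there is nothing to prove, so $1\le k<N$. Put
$\nu=0$, $1$, and $k$ in cases 1), 2), and 3), respectively. We shall find a
$k$-dimensional space $V$ of solutions with
\begin{equation}
\ord V\ge r=2k(N-k)-\nu .
\label{12}
\end{equation}
Then (\ref{6}) gives $\W/4\pi\ge k(2N-(g+1)k)-\nu$, which is the assertion in
all three cases.

By Lemma 3 it suffices to show that the coefficient of $\tau^\nu q^r$ in
(\ref{7}) has a nonzero integral over Gr. This coefficient is the part of degree
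$k(N-k)$ in $u$ of the coefficient of $\tau^\nu$. Up to a nonzero factor, the
integral of $f\in R$ over Gr is the residue of
$f\Delta(u)^2\prod u_i^{-N}du_i$ at $u=0$. Set $q=1/2$, so that $u_i=1-s_i^2$.
We have to prove that $\Lambda(P_\nu)\ne0$, where
$$
\Lambda(P)=\Res_{s_1=\dots=s_k=1}P(s)\,\Delta(s^2)^2
\prod_i\frac{ds_i}{(1-s_i^2)^N},
$$
$$
P_\nu=\Bigl(\sum_i(1-s_i)\Bigr)^\nu\prod_is_i^g\prod_{i<j}(s_i+s_j)^{2g-2}.
$$

For $0\le a\le2N-2$, moving the contour to the imaginary axis gives
$$
\Res_{s=1}\frac{s^a\,ds}{(1-s^2)^N}
=-\frac1{2\pi}\int_{-\infty}^{+\infty}\frac{(it)^a\,dt}{(1+t^2)^N}.
$$
The polynomial $\Delta(s^2)^2$ is even and has degree $4(k-1)$ in each variable.
Call an exponent $a$ small if $a+4(k-1)\le2N-2$. For a monomial $s^\alpha$ of
total degree $|\alpha|$ we conclude that

a) $\Lambda(s^\alpha)=0$ if one of the exponents is small and odd;

b) if all the exponents are small and even, then
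$$
(-1)^{k+|\alpha|/2}\Lambda(s^\alpha)=\frac1{(2\pi)^k}
\int_{\R^k}t^\alpha\,\Delta(t^2)^2\prod_i\frac{dt_i}{(1+t_i^2)^N}>0 .
$$

The polynomial $P_0$ is homogeneous, its coefficients are nonnegative, and its
total degree is congruent to $gk$ modulo 2. It contains the monomial
$M=\prod_is_i^{(2g-2)(k-i)+g}$. Its degree in each variable is
$e=(2g-2)(k-1)+g$, and
$$
e+4(k-1)=(g+1)(2k-1)-1 .
$$

{\sl Case 1).} By (\ref{11}) all exponents in $P_0$ are small, except that $e$
is not small when $(g+1)(2k-1)=2N$. In that event $e$ is odd and, since $g\ge2$,
it occurs at most once in a monomial. The total degree being even, such a
monomial has another odd exponent, which is small. So only the monomials with
small even exponents contribute to $\Lambda(P_0)$, all with the same sign. There
is at least one of them: $M$ if $g$ is even, and
$M\,(s_2/s_1)(s_4/s_3)\cdots(s_k/s_{k-1})$ if $g$ is odd and $k$ is even.

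{\sl Case 2).} By the choice of $k$ the inequalities (\ref{11}) are strict, and
$g+1$ is even. Hence $e+1$ is small. The total degree of $P_0$ is odd, so
$\Lambda(P_0)=0$ and $\Lambda(P_1)=-\Lambda(P_0\sum s_i)$. The polynomial
$P_0\sum s_i$ is homogeneous, has nonnegative coefficients, and contains the
monomial $M\,(s_2/s_1)\cdots(s_{k-1}/s_{k-2})\,s_k$, whose exponents are even.
Therefore $\Lambda(P_1)\ne0$.

{\sl Case 3).} Since $2k\le N$, the exponents 1 and 2 are small. Every monomial
of $P_k=(\sum(1-s_i))^k\prod s_i$ other than $\prod s_i^2$ has an exponent equal
to 1. Hence $\Lambda(P_k)=(-1)^kk!\,\Lambda(\prod s_i^2)\ne0$.

Thus (\ref{12}) holds, and the theorem is proved.

\medskip
The eigenvalue equation for the Dirac operator of a Riemannian metric has the
form $\D\psi=0$ with $\W=\lambda^2\,\mbox{Area}$ (see \cite{FLPP}). So we obtain

\begin{corollary}
If $\lambda$ is a Dirac eigenvalue of quaternionic multiplicity $N$ on a closed
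Riemannian spin surface of genus $g$, then $\lambda^2\,\mbox{\rm Area}$
satisfies the estimates of Theorem 2.
\end{corollary}

\begin{center}
{\bf \S 4. Solitons on hyperelliptic surfaces}
\end{center}

{\bf 4.1. Reflectionless potentials in a disc.}

We need the following facts about the system
\begin{equation}
f'=\kappa f+2\hat U(t)h,\qquad h'=-\kappa h-2\hat U(t)f .
\label{13}
\end{equation}

{\bf Lemma B.} (\cite{T1}, 4.1 and the trace formula (21))
{\sl Let $\kappa_1,\dots,\kappa_n$ be distinct positive numbers and put
$M_{ab}(t)=-e^{-(\kappa_a+\kappa_b)t}/(\kappa_a+\kappa_b)$. Then
$$
\hat U(t)=\frac{d}{dt}\,\mbox{\rm Im}\log\det(1+iM(t))
$$
is a smooth exponentially decaying potential. For $\kappa>0$ the system
(\ref{13}) has a nonzero solution decaying at both ends exactly when $\kappa$ is
one of the $\kappa_a$, and $\int\hat U^2dt=\sum\kappa_a$.}

\medskip
For an integer $\ell\ge0$ let $\hat U_\ell$ correspond to the numbers
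$\kappa=m+1/2$ with
$$
m\in{\cal M}_\ell=\{\ell-1,\ell-3,\dots\}\cap\Z_{\ge0},
$$
and let $\hat U_0=0$. Write $z=e^{t+i\theta}$ and put
$$
U_{\ell,T}(z)=|z|^{-1}\hat U_\ell(\log|z|+T).
$$
The numbers $2\kappa$ are odd. Expanding $\det(1+iM)$ in principal minors, we
see that its real part is an even polynomial in $e^{-t}$ and its imaginary part
is an odd one. So $\hat U_\ell$ is an odd rational function of $e^t$ vanishing at
$0$ and $\infty$, and $U_{\ell,T}$ is smooth on $\C$. As $T\to\infty$ it tends to
zero uniformly on $|z|\ge1$, while
\begin{equation}
4\int_\C U_{\ell,T}^2\,dx\,dy=4\pi\sum_{m\in{\cal M}_\ell}(2m+1)
=4\pi\,\frac{\ell(\ell+1)}2 .
\label{14}
\end{equation}

For every $m\ge0$ take the real solution of (\ref{13}) with $\kappa=m+1/2$ which
is asymptotic to $(e^{\kappa t},0)$ as $t\to-\infty$. Then
$$
\psi=e^{-t/2}\bigl(e^{im\theta}f(t+T)-e^{-i(m+1)\theta}h(t+T)\,j\bigr)
$$
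is a regular solution of (\ref{5}) with the potential $U_{\ell,T}$. Define
$\vartheta_m(t)$ by $\tan\vartheta_m=h/f$ and $\vartheta_m(-\infty)=0$. The
boundary values $\sum_ne^{in\theta}\alpha_n$, $\alpha_n\in\HH$, of these
solutions on $|z|=1$ satisfy
\begin{equation}
\cos\vartheta_m(T)\,\alpha_{-m-1}+\sin\vartheta_m(T)\,j\alpha_m=0
\qquad\mbox{for all } m\ge0 .
\label{15}
\end{equation}
Conversely, any boundary data of class $W^{1/2,2}$ satisfying (\ref{15}) extend
to a $W^{1,2}$ solution in the unit disc. This is clear for finite sums. In
general it follows from the estimate
$\|\psi\|_{W^{1,2}}\le C\|\psi|_{|z|=1}\|_{W^{1/2,2}}$ for solutions, which is a
consequence of ellipticity and unique continuation.

As $T\to\infty$, the angle $\vartheta_m(T)$ tends, modulo $\pi$, to $\pi/2$ if
$m\in{\cal M}_\ell$ and to $0$ otherwise. The equation
$\vartheta_m'=-2\hat U_\ell-\kappa\sin2\vartheta_m$ shows that
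$\sup_t|\vartheta_m(t)|=O(1/m)$. So the convergence is uniform in $m$. For
$T=\infty$ the condition (\ref{15}) says that the only nonzero coefficients
$\alpha_n$ are those with
\begin{equation}
n\ge-\ell,\ \ n-\ell\ \mbox{even},\qquad\mbox{or}\qquad
n\ge\ell+1,\ \ n-\ell\ \mbox{odd}.
\label{16}
\end{equation}

{\bf 4.2. Construction of almost extremal potentials.}

\begin{theorem}
Let $\Sigma$ be any double cover of $\CP^1$ with $2g+2$ branch points, $g\ge0$,
and let $N\ge1$. There is a spin structure on $\Sigma$ such that for every
$\varepsilon>0$ some smooth real potential satisfies
$$
\dim_\HH\Ker\D\ge N,\qquad \W<4\pi B_g(N)+\varepsilon .
$$
\end{theorem}

Proof of Theorem 3.

Let $w:\Sigma\to\CP^1$ be the covering, $\iota$ its involution, and
$e_1,\dots,e_{2g+2}\in\Sigma$ the branch points. If $2N\le g+1$, we take $U=0$
and the spin bundle ${\cal O}((g-1)e_1)$, which has $[(g+1)/2]$ independent
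holomorphic sections.

Let $2N>g+1$. Then $k\ge1$ in (\ref{11}), and we can choose
$\ell_a\in\{k-1,k\}$ with $\sum\ell_a=2N-g-1$. For both values of $\ell_a$ we
have $\ell_a(\ell_a+1)=2k\ell_a-k(k-1)$. Hence
\begin{equation}
\sum_a\frac{\ell_a(\ell_a+1)}2=k(2N-g-1)-(g+1)k(k-1)=B_g(N).
\label{17}
\end{equation}
The bundle
$$
S=w^*{\cal O}(N-1)\otimes{\cal O}\Bigl(-\sum\ell_ae_a\Bigr)
$$
is a spin bundle, because $S^2=w^*{\cal O}(g-1)=K$. Denote by ${\cal P}$ the
$N$-dimensional complex space of sections pulled back from ${\cal O}(N-1)$. They
are meromorphic sections of $S$ with poles of order at most $\ell_a$ at $e_a$.

Let $\iota_0$ be the lift of $\iota$ to $S$ which fixes ${\cal P}$. On the fibre
of $S^2$ over $e_a$ it induces $+1$, whereas $\iota^*$ acts there as $-1$. So
$\sigma=i\iota_0$, with $i$ acting from the left, is a lift of $\iota$ which
preserves the spin structure. Choose disjoint coordinate discs $|z_a|<2$ about
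$e_a$ with $\iota z_a=-z_a$. In the frame $\sqrt{dz_a}$ we have
$$
(\sigma\psi)(z_a)=i(-1)^{\ell_a}\psi(-z_a).
$$
The map $\sigma$ is $\HH$-linear. It commutes with $\D$ if $U$ is
$\iota$-invariant, and it preserves the conditions (\ref{15}).

Let $\Sigma_0$ be the complement of the discs $|z_a|<1$. Take a cutoff function
$\chi$ equal to 1 on $[0,1]$ and supported in $[0,2)$, and put
$$
U=\sum_a\chi(|z_a|)\,U_{\ell_a,T}(z_a)+v,
$$
where $v$ is a smooth real $\iota$-invariant potential supported in the interior
of $\Sigma_0$. In view of (\ref{14}) and (\ref{17}), it is enough to find
$v=v_T\to0$, as $T\to\infty$, for which $\dim_\HH\Ker\D\ge N$. By 4.1 and
elliptic regularity, every solution on $\Sigma_0$ which satisfies (\ref{15}) on
the boundary circles extends to an element of $\Ker\D$.

Denote by $\beta_T\psi$ the collection of the left-hand sides of (\ref{15}) for
all $a$ and $m$. It lies in the space $h^{1/2}$ of sequences with the
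$W^{1/2,2}$ norm. Identify $\D\psi$ with a spinor by means of a fixed
$\iota$-invariant conformal metric. The operators
$$
(\D,\beta_T):W^{1,2}(\Sigma_0)\to L^2(\Sigma_0)\oplus h^{1/2}
$$
depend affinely on $v$ and are norm continuous in $T\le\infty$. The operator
$\D$ is symmetric on $\Ker\beta_T$. Indeed, the boundary term in Green's formula
is a multiple of the sum of the expressions
$\overline{\alpha'_{-m-1}}\,j\alpha_m+\overline{\alpha'_m}\,j\alpha_{-m-1}$,
and each of them vanishes when $\alpha$ and $\alpha'$ satisfy (\ref{15}).

Consider the limit $T=\infty$, $v=0$. If all the angles were zero, our problem
would be equivalent to the $\bar\partial$-problem for $S$ on the closed surface,
which has index zero. The operator $\beta_\infty$ is a finite rank perturbation
of this one, so the index is still zero. By (\ref{16}) the kernel consists of
meromorphic sections of $S\otimes\HH$. The $\iota_0$-even ones form the space
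${\cal N}={\cal P}\otimes\HH$. The components of an odd one are holomorphic and
vanish at all $2g+2$ points $e_a$, so they are zero because $\deg S=g-1$. Thus
the kernel is ${\cal N}$.

We now make a Lyapunov--Schmidt reduction. Let $\Pi$ be the orthogonal
projection of $L^2(\Sigma_0)$ onto ${\cal N}$. For $\varphi\in{\cal N}$ consider
the system
\begin{equation}
\D\psi=\varphi',\qquad\beta_T\psi=0,\qquad\Pi\psi=\varphi
\label{18}
\end{equation}
for $\psi\in W^{1,2}(\Sigma_0)$ and $\varphi'\in{\cal N}$. At $T=\infty$, $v=0$ it
has index zero. It has no kernel there, since the range of the symmetric operator
$\D$ is orthogonal to ${\cal N}$. Hence it is uniquely solvable for large $T$ and
small $v$, and we put ${\cal K}(T,v)\varphi=\varphi'$.

For two solutions of (\ref{18}) we have
$\langle{\cal K}\varphi,\tilde\varphi\rangle=\langle\D\psi,\tilde\psi\rangle$.
So ${\cal K}$ is Hermitian. It is $\HH$-linear and commutes with $\sigma$.
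Therefore it preserves
${\cal P}=\{\varphi\in{\cal N}:\sigma\varphi=\varphi i\}$ and is determined by a
{\sl complex} Hermitian form on ${\cal P}$. This is the purpose of the symmetry.
We have ${\cal K}(\infty,0)=0$, and the derivative with respect to $v$ at this
point is the form
$$
(\varphi,\tilde\varphi)\mapsto
\int_{\Sigma_0}v\,\varphi\,\overline{\tilde\varphi}\,dx\,dy .
$$
Every Hermitian form on ${\cal P}$ arises in this way from an invariant $v$.
Otherwise a nonzero polynomial $\sum_{a,b<N}A_{ab}w^a\bar w^b$ would vanish on an
open set.

Restrict $v$ to a finite-dimensional space on which this derivative is
bijective. Since ${\cal K}$ and its derivative in $v$ are continuous in $(T,v)$,
the implicit function theorem gives $v_T\to0$ with ${\cal K}(T,v_T)=0$. The
solutions of (\ref{18}) then form an $N$-dimensional subspace of $\Ker\D$. The
theorem is proved.

\medskip
Theorems 2 and 3 together give

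\begin{corollary}
We have $\W_g(N)=4\pi B_g(N)$ if $g$ is even, and also if $g\ge3$ and the maximum
in (\ref{3}) is attained at an even $k$. For all $g\ge2$ and all $N$,
$$
4\pi(B_g(N)-1)\le\W_g(N)\le4\pi B_g(N),
$$
and $2\pi N(N-1)\le\W_1(N)\le4\pi[N^2/2]$.
\end{corollary}

{\bf 4.3. Closed surfaces in $\R^3$.}

A zero-eigenfunction defines a surface $X$, possibly with branch points and
translation periods, by the Weierstrass formulas (see \cite{T1})
$$
d(X^2+iX^1)=-\psi_1^2\,dz+\psi_2^2\,d\bar z,\qquad
dX^3=\psi_1\bar\psi_2\,dz+\bar\psi_1\psi_2\,d\bar z .
$$
The solutions of (\ref{18}) with $\varphi\in{\cal P}$ form an $N$-dimensional
complex space and satisfy $\sigma\psi=\psi i$. For them the closed form $dX^3$
is $\iota$-invariant and hence exact. The $2g$ periods of $d(X^2+iX^1)$ are
complex quadratic forms on this space, and for $N>2g$ they have a common
nontrivial zero. We conclude

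\begin{corollary}
For $N>2g$ the potentials constructed in Theorem 3 are the potentials of closed
surfaces of genus $g$ in $\R^3$, possibly with branch points. So Corollary 2
remains true for such $N$ when the infimum is taken over these surfaces only.
\end{corollary}

\begin{center}
{\bf \S 5. Final remarks}
\end{center}

1) The equality (\ref{4}) fails for tori. On $\C/2\pi(\Z+i\Z)$, with the spin
structure antiperiodic in both directions, take $U=1/(2\sqrt2)$. The kernel is
spanned over $\C$ by four plane waves with wave vectors $(\pm1/2,\pm1/2)$. So
$N=2$ and $\W=2\pi^2<8\pi=4\pi B_1(2)$.

The recent preprint of Ni and Wang \cite{NW} states that every immersed torus in
$S^n$ has Willmore energy at least $2\pi^2$. This implies that
$\W_1(2)=2\pi^2$. Indeed, if $\W<8\pi$, then by (\ref{6}) with $k=1$ no nonzero
solution has two zeros, counted with multiplicity. So the quotient of two
independent solutions embeds the torus into $S^4$. The Gauss and normal
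curvatures of an embedded torus integrate to zero, and therefore its Willmore
energy equals $\W$ (see \cite{BP}, 2.7). For $g=1$, $N=2$ this embedding is
thus related to the Clifford torus, and not to concentrating solitons.

\begin{problem}
Find $\W_1(N)$ for $N\ge3$, and $\W_g(N)$ in case 2) of Theorem 2.
\end{problem}

2) We have $B_g(N)=0$ exactly for $N\le(g+1)/2$. So for $U=0$ part 1) of
Theorem 2 is Clifford's bound for the number of sections of a line bundle of
degree $g-1$, and in both results the extremal surfaces are hyperelliptic. We do
not know the optimal estimate in a fixed non-hyperelliptic conformal class.

3) The potentials of Theorem 3 may change sign, and the surfaces of Corollary 3
may be branched. We have not shown that Corollary 1 is sharp for $g\ge1$, nor
that the Willmore numbers are approached by immersions without branch points.

\vskip8mm

\begin{center}
{\bf Appendix. The local Pl\"ucker formula}
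\end{center}

We prove Lemma A, which is due to Ferus, Leschke, Pedit, and Pinkall
(\cite{FLPP}, Theorem 4.7). Let $\Phi=(\partial^{a-1}\psi^b)$.

A change of basis multiplies $\Gamma$ by a positive constant. So near a point
$z=0$ we may assume that $\psi^b=z^{n_b}+O(|z|^{n_b+1})$. Then
$$
\partial^a\psi^b=z^{-a}\bigl(n_b(n_b-1)\cdots(n_b-a+1)+O(|z|)\bigr)z^{n_b}.
$$
The determinant of the constant terms is a nonzero Vandermonde determinant.
Hence
\begin{equation}
\Gamma=|z|^{2\ord_0\Psi}\bigl(c+O(|z|)\bigr),\qquad c>0 .
\label{19}
\end{equation}

Where $\Gamma\ne0$, write $\partial\Phi=(A_0+A_1j)\Phi$ and
$\bar\partial\Phi=(C_0+C_1j)\Phi$ with complex matrices $A_0,A_1,C_0,C_1$. Only
the last row of $A_1$ can be nonzero. We have
$\bar\partial\partial^a\psi=\partial^a(Uj\psi)$ and
$\partial(j\psi)=j\bar\partial\psi=-\bar U\psi$. So $C_0$ is strictly lower
triangular, and only the first column of $C_1$ can be nonzero, its first entry
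being $U$.

The form $\omega=d\Phi\cdot\Phi^{-1}=\omega_0+\omega_1j$ satisfies
$d\omega=\omega\wedge\omega$, which implies
$d\tr\omega_0=-\tr(\omega_1\wedge\bar\omega_1)$. Also
$d\log\Gamma=2\,\mbox{Re}\tr\omega_0$. Since $\tr C_0=0$, this gives
$\tr\omega_0=\partial\log\Gamma\,dz$, and we obtain
$$
\partial\bar\partial\log\Gamma=\tr(A_1\bar A_1)-\tr(C_1\bar C_1)
=|(A_1)_{kk}|^2-|U|^2\ \ge\ -|U|^2 .
$$
By (\ref{19}) the function $\log\Gamma-2\ord_0\Psi\,\log|z|$ is bounded near
$0$. It therefore satisfies the same inequality across $0$ in the sense of
distributions, and its Laplacian has no atom there. This is the first assertion
of Lemma A.

Under changes of the coordinate and of the frame, $\Gamma$ transforms as the
squared modulus of a section of $L^kK^{k(k-1)/2}$. So for global solutions the
measure from Lemma A has total mass
$$
\frac{\W}{4\pi}+kd+k(k-1)(g-1).
$$
This mass is not less than the sum $\ord V$ of the atoms, and for $d=g-1$ we
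get (\ref{6}).

\end{document}
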